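\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\pc}{\succ_c}

\begin{document}

\title{\textbf{Choice by Rejection without Transitivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Choice by Rejection, an agent discards the minimal alternatives of one rationale and maximizes a second over what remains. Bhardwaj and Manocha characterized this procedure for a transitive first rationale and a complete second one. We remove both assumptions and characterize it by two axioms on choice reversals. One of them involves chains of reversals, and this is unavoidable: no bounded number of observations suffices to test the general model. The transitive model, in contrast, is characterized by one expansion condition together with its validity on every set of six alternatives, and six is optimal. Deciding whether the first rationale can be taken acyclic is NP-hard. We also identify all first rationales consistent with the data.
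\end{abstract}

\section{Introduction}

A decision maker (DM) often begins by discarding the alternatives that are clearly bad. \citet{bm21} model this as \textit{Choice by Rejection} (CBR). The DM holds two rationales, that is, asymmetric binary relations. She rejects each alternative that is dominated under the first rationale and dominates nothing. She then picks the best remaining alternative under the second. Their main theorem characterizes this behavior by four axioms, assuming that the first rationale is transitive and the second is complete.

Transitivity is a real restriction. It typically fails when the first screening is done by majority vote, or when only similar alternatives are compared.

\medskip
\textbf{Example 1.} A tenant considers flats $a,b,c,d$ at consecutive stops of a railway line. She compares value for money only between adjacent stops, and finds that $a$ beats $b$, $b$ beats $c$, and $c$ beats $d$. She discards any available flat that loses a comparison and wins none, and then follows her overall ranking $c,b,a,d$. In pairs she takes $a$ over $b$, $b$ over $c$, $c$ over $a$, and anything over $d$. She takes $b$ from $\{a,b,c\}$ and $c$ from $\{b,c,d\}$. We will see that no transitive first rationale produces these choices.
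\medskip

Our main result, Theorem \ref{main}, characterizes the procedure for two \textit{arbitrary} rationales. The difficulty is that a reversal no longer reveals why it occurred. A new alternative may have pulled the winner out of the rejected set, or pushed its rival in. Under transitivity, pairwise choices tell these two explanations apart. In general they do not, and the explanations of different reversals must be selected jointly. Theorem \ref{main} says exactly when this can be done.

We then determine how simple a test can be. For the original model, Theorem \ref{six} reduces the test to sets of six alternatives and a single condition on larger menus, and shows that five alternatives are not enough. For the general model, Theorem \ref{long} shows that no bounded number of observations is enough. For the intermediate case of an acyclic first rationale, Theorem \ref{hard} shows that the test is NP-hard.

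\subsection{Related Literature}

The closest work is \citet{bm21}. We take from it the procedure, the notions of weak and strong reversal, the image of pulling and pushing, and the Negative Expansion property. We do not rely on its theorems. \citet{bm25} axiomatize the correspondence of non-rejected alternatives under several conditions on the underlying relation, and study iterated rejection.\footnote{This description is based on the published abstract of that article.} In our setting that correspondence is unobserved, and only the final choice is seen. \citet{bg20} study a DM who eliminates the worst alternatives under one preference before maximizing another.

The general model is the rejection counterpart of the Rational Shortlist Method (RSM) of \citet{mm07}, which also allows two arbitrary rationales. The analysis of two-stage choice through reversals and an exclusivity condition is due to \citet{h16}. \citet{dh15} study identification for the RSM. The question of what finitely many observations can refute is treated in general by \citet{ces14}, and hardness results for other choice models appear in \citet{ab10} and \citet{d11}. We borrow two ideas from computer science. Our second axiom takes the form of the satisfiability criterion of \citet{apt79} for clauses with two literals. Our hardness proof adapts the ``choose one of two arcs'' device from the polygraphs of \citet{p79}.

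Section \ref{prelim} sets up the model and Section \ref{char} characterizes it. Section \ref{variants} treats transitive and acyclic first rationales. Section \ref{disc} shows that long chains of reversals matter. Sections \ref{iden} and \ref{comp} deal with identification and related models, and Section \ref{final} concludes. Proofs are in the Appendix.

\section{Preliminaries}\label{prelim}

The set $X$ of alternatives is finite, and a \textit{menu} is a non-empty subset of $X$. A choice function $C$ assigns a member $C(S)$ to every menu $S$. We write $C(xyz)$ for $C(\{x,y,z\})$, and $x\pc y$ if $x\neq y$ and $C(xy)=x$.

Given a rationale $R$, we say that $x$ \textit{dominates} $y$ if $xRy$. The set $\min(S,R)$ consists of the members of $S$ that are dominated by some member of $S$ and dominate none. These are \textit{rejected} in $S$, and the other members \textit{survive}. For a rationale $P$, the set $\max(A,P)$ consists of the $a\in A$ such that $bPa$ for no $b\in A$.

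\begin{defn}
A pair of rationales $(R,P)$ \textbf{represents} $C$ if, for every menu $S$,
$$\{C(S)\}=\max(S\setminus\min(S,R),P).$$
If such a pair exists, $C$ is a \textbf{General Choice by Rejection (GCBR)}. It is a \textbf{CBR} if $R$ can be taken transitive and $P$ complete, and a \textbf{Transitive-CBR} if in addition $P$ can be taken to be a linear order.
\end{defn}

Completeness of the second rationale turns out to have no behavioral content.

\begin{lemma}\label{complete}
If $(R,P)$ represents $C$, then so does $(R,P')$ for some complete rationale $P'$.
\end{lemma}

From now on second rationales are complete. Thus $(R,P)$ represents $C$ exactly when, in every menu $S$, the alternative $C(S)$ survives and beats every other survivor under $P$.

\section{Behavioral Characterization}\label{char}

\subsection{Minimal reversals and their explanations}

Let $x\pc y$. An \textbf{$(xy)$ reversal} is a menu $S$ with $x\in S$ and $C(S)=y$. If there is one, the pair $(x,y)$ is \textbf{reversed}. An $(xy)$ reversal is \textbf{minimal} if no proper subset of it is an $(xy)$ reversal. Every reversal contains a minimal one, and the model leaves few possibilities for these.

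\begin{lemma}\label{shape}
Let $(R,P)$ represent $C$ and let $T$ be a minimal $(xy)$ reversal.
\begin{itemize}
\item[(a)] If $xRy$, then $yPx$ and $T=\{x,y,z\}$ with $yRz$.
\item[(b)] If not $xRy$, then there is $z$ with $zRx$ and $xPyPz$ such that either $T=\{x,y,z\}$ and $y\pc z$, or $T=\{x,y,z,w\}$ and $zRyRw$.
\end{itemize}
\end{lemma}

Accordingly, call $z$ the \textbf{cause} of a minimal $(xy)$ reversal $T$ if
$$T=\{x,y,z\}\text{ with }y\pc z,\qquad\text{or}\qquad T=\{x,y,z,w\}\text{ with }z\pc y\pc w.$$
We then also call $z$ a cause of the pair $(x,y)$. In case (a) the cause pulls $y$ out of the rejected set, and in case (b) it pushes $x$ in. Each of these explanations commits the DM to some dominations and rules out others.

\begin{defn}
A reversed pair $(x,y)$ has two rival \textbf{explanations}.
\begin{itemize}
\item The \textbf{pull} explanation \emph{requires} $(x,y)$, and $(y,z)$ for every cause $z$ of $(x,y)$. It \emph{excludes} $(y,v)$ whenever $x$ is chosen from a menu containing $y$ and $v$.
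\item The \textbf{push} explanation \emph{requires} $(z,x)$ for every cause $z$ of $(x,y)$. It \emph{excludes} $(x,v)$ whenever $y$ is chosen from a menu containing $x$ and $v$.
\end{itemize}
Both explanations also exclude every pair outside $\pc$.
\end{defn}

These notions depend only on $C$. We write $\bar\alpha$ for the rival of an explanation $\alpha$. Two explanations, possibly equal, \textbf{clash} if one requires a pair that the other excludes. We say that $\alpha$ \textbf{forces} $\beta$, and write $\alpha\to\beta$, if $\alpha$ clashes with $\bar\beta$.

In Example 1 the reversed pairs are $(a,b)$, with cause $c$, and $(b,c)$, with cause $d$. The push explanation of $(b,c)$ requires $(d,b)$, which is outside $\pc$. It therefore clashes with itself and forces the pull explanation. Since $C(abc)=b$, the latter excludes $(c,a)$, and so forces the pull explanation of $(a,b)$. By Theorem \ref{class} below, every representation then has $aRbRc$. As $c\pc a$, none has $R$ transitive.

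\subsection{Axioms}

The first axiom says that reversals can be traced to small menus.

\medskip
\noindent\textbf{(B1) Small Reversals:} Every minimal reversal has a cause.
\medskip

The second says that the two explanations of a pair cannot both defeat themselves.

\medskip
\noindent\textbf{(B2) Chain Exclusivity:} There is no explanation $\alpha$ with
$$\alpha\to\cdots\to\bar\alpha\qquad\text{and}\qquad\bar\alpha\to\cdots\to\alpha.$$

\begin{theorem}\label{main}
A choice function is a GCBR if and only if it satisfies (B1) and (B2).
\end{theorem}

\paragraph{Outline of the proof:} A representation selects one explanation for each reversed pair, and no two selected explanations clash. Conversely, (B2) yields such a selection. We let $R$ consist of the pairs it requires, and obtain $P$ from $\pc$ by turning around the reversed pairs that lie in $R$. By (B1), every reversal contains a cause. This ensures that the chosen alternative survives and that everything ranked above it is rejected.

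\section{Transitive and Acyclic First Rationales}\label{variants}

The axioms of \citet{bm21} range over menus of every size, and over chains of every length in a revealed relation. We show that nearly all of this can be dispensed with. Some condition on large menus must remain, since changing $C(X)$ affects no proper restriction of $C$. The following one suffices.

\medskip
\noindent\textbf{Negative Expansion (NE):} If $C(S)=C(S')=x$, $y\in S\cap S'$ and $y\neq x$, then $C(S\cup S')\neq y$.

\begin{theorem}\label{six}
\begin{itemize}
\item[(i)] A choice function is a CBR if and only if it satisfies NE and its restriction to every set of at most six alternatives is a CBR.
\item[(ii)] The same holds with Transitive-CBR in place of CBR.
\item[(iii)] Six is optimal in both statements. There is a GCBR on six alternatives that satisfies NE and is not a CBR, although all its proper restrictions are Transitive-CBRs.
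\end{itemize}
\end{theorem}

Every GCBR satisfies NE. So, given any pair $(R,P)$ that represents a choice function, one can decide in time polynomial in $|X|$ whether that function is a CBR. Weakening transitivity to acyclicity changes this.

\begin{theorem}\label{hard}
Given a pair $(R,P)$ that represents a choice function $C$, it is NP-hard to decide whether $C$ has a representation whose first rationale is acyclic.
\end{theorem}

Hence, unless $\mathrm{P}=\mathrm{NP}$, the acyclic model cannot be obtained by adding to (B1) and (B2) any axiom that is checkable in time polynomial in $|X|$.

\section{Discussion on Choice Reversals}\label{disc}

An \textit{observation} is a menu together with the choice from it. By Theorem \ref{six}, any failure of CBR is exposed by at most $57$ observations, the number of non-singleton menus on six alternatives. One might hope to replace (B2) by a condition of this kind. That is impossible.

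\begin{theorem}\label{long}
For every $k\geq1$ there is a choice function $C$ that satisfies (B1) and is not a GCBR, although on any $k$ menus it agrees with some GCBR.
\end{theorem}

Thus no system of axioms whose violations are witnessed by a bounded number of observations characterizes GCBR, even in the presence of (B1). Each arrow in (B2) is witnessed by a bounded number of observations. It follows that (B2) cannot be restricted to chains of bounded length.

\section{Identification}\label{iden}

\subsection{Small menu property}

\citet{bm21} show that a CBR is determined by its choices from pairs and triples. The general model needs exactly one more alternative.

\begin{proposition}\label{four}
Two GCBRs that agree on all menus with at most four alternatives are equal. This fails with three in place of four.
\end{proposition}

\subsection{Class of representations}

A relation \textbf{fits} an explanation if it contains every pair that the explanation requires and none that it excludes.

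\begin{theorem}\label{class}
Let $C$ satisfy (B1). A relation $R$ is the first rationale of a representation of $C$ if and only if $R\subseteq{\pc}$ and $R$ fits one explanation of every reversed pair.
\end{theorem}

There need not be a least first rationale. If $X=\{x,y,z\}$, $x\pc y\pc z\pc x$ and $C(X)=y$, then the disjoint relations $\{(z,x)\}$ and $\{(x,y),(y,z)\}$ both serve. The first rationales are, however, closed under majority. Given three of them, the pairs that lie in at least two form another one, because for each reversed pair two of the three fit the same explanation.

\section{Comparison with Related Models}\label{comp}

\paragraph{(I) Transitive-CBR:} Theorem 2 of \citet{bm21} characterizes this model using an axiom called R-SARP. As stated in that preprint, the axiom is not necessary. Let $X=\{a,b,m,n\}$ and $R=\{(a,m),(b,m),(b,n)\}$, and let $P$ rank the alternatives in the order $m,n,a,b$. This is a Transitive-CBR. Its reversed pairs are $(m,n)$, with cause $a$, and $(n,a)$, with cause $b$, and their revealed relation $\succ_R$ is $\{(a,m),(b,n)\}$. The cycle $a\pc b\pc m\pc n\pc a$ uses no pair related by $\succ_R$, so its four binary menus violate R-SARP. Theorem \ref{six}(ii) provides a replacement.

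\paragraph{(II) Rational Shortlist Method:} An RSM chooses $\max(\max(S,R),P)$. Neither model contains the other. Example 1 has $C(bc)=C(bd)=b$ and $C(bcd)=c$, which violates the Expansion axiom of \citet{mm07}. Conversely, take the RSM with $R=\{(z_3,z_2),(z_2,z_1),(z_1,x)\}$ and ranking $x,z_1,z_2,y,z_3$. Its grand set is a minimal $(xy)$ reversal with five members, which violates (B1).

\section{Final remarks}\label{final}

We have characterized choice by rejection with no assumption on either rationale, and found how transitivity and acyclicity of the first rationale affect testing. One natural case is left open. We do not know a characterization when the first rationale is arbitrary and the second must be a linear order.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Lemma \ref{complete}]
Write $xQy$ if $x\ne y$ and $x$ is chosen from a menu in which $y$ survives. If $Q$ is asymmetric, any complete rationale containing it serves as $P'$. So suppose that $xQy$ through a menu $S$ and $yQx$ through a menu $S'$. Then $P$ does not relate $x$ and $y$. The choice from $\{x,y\}$ is unique, so $R$ relates them, say $xRy$.

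As $y$ survives in $S$, we have $yRw$ for some $w\in S$. Both $x$ and $y$ survive in $\{x,y,w\}$. Uniqueness of the choice forces $w$ to survive there too, so $wRx$. Hence $w$ survives in $S$, and $wPx$ fails. So $x$ is the only maximal member of $\{x,y,w\}$, which gives $xPwPy$. The same argument in $S'$ gives $w'$ with $yRw'Rx$ and $yPw'Px$. All four members of $\{x,y,w,w'\}$ survive in that menu, and they form a cycle of $P$. Nothing can be chosen from it, a contradiction.
\end{proof}

We use three observations about a representation $(R,P)$.
\begin{enumerate}
\item[(O1)] $R\subseteq{\pc}$. If $x\pc y$ and not $xRy$, then $xPy$.
\item[(O2)] If $x\in S$ dominates a member of $S$ and $x\neq C(S)$, then $C(S)\,P\,x$.
\item[(O3)] Let $C(S)=y\in U\subseteq S$. If $y$ survives in $U$ and every other member of $U$ is $R$-related to a member of $U$, then $C(U)=y$.
\end{enumerate}
The first two are immediate. For (O3), every other survivor of $U$ dominates a member of $U$, so (O2) applies to it in $S$.

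\begin{proof}[Proof of Lemma \ref{shape}]
Suppose $xRy$. Then $yPx$ by (O2). As $y$ survives in $T$, we have $yRz$ for some $z\in T$. By (O3), $C(xyz)=y$, so $T=\{x,y,z\}$.

Suppose not $xRy$. Then $xPy$ by (O1), so $x$ is rejected in $T$ and $zRx$ for some $z\in T$. Here $z\neq y$ by (O1), and $yPz$ by (O2). If not $zRy$, then $y\pc z$ by (O1), and $y$ is undominated in $\{x,y,z\}$. If $zRy$, then $yRw$ for some $w\in T\setminus\{x,z\}$. By (O3) and minimality, $T=\{x,y,z\}$ in the first case and $T=\{x,y,z,w\}$ in the second.
\end{proof}

We begin with necessity.

\begin{proposition}\label{nec}
If $(R,P)$ represents $C$, then $R$ fits one explanation of every reversed pair, and $C$ satisfies (B1) and (B2).
\end{proposition}

\begin{proof}
Lemma \ref{shape} and (O1) give (B1). Let $(x,y)$ be reversed. If $xRy$, then by Lemma \ref{shape}(a) $R$ contains the pairs required by the pull explanation, and $yPx$. By (O1) and (O2), it contains no excluded pair. If not $xRy$, the same argument with Lemma \ref{shape}(b) shows that $R$ fits the push explanation. It never fits both, since $(x,y)$ is required by one and excluded by the other.

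No two explanations that $R$ fits can clash. So if $R$ fits $\alpha$ and $\alpha\to\beta$, then $R$ fits $\beta$. This gives (B2).
\end{proof}

Sufficiency takes two steps. The first is the argument of \citet{apt79}.

\begin{lemma}\label{select}
If $C$ satisfies (B2), then some $R\subseteq{\pc}$ fits one explanation of every reversed pair.
\end{lemma}

\begin{proof}
Note that $\alpha\to\beta$ if and only if $\bar\beta\to\bar\alpha$. Starting from the empty set, we build a set $\Sigma$ of explanations that is closed under forcing and contains no two rivals.

Suppose that some reversed pair has no explanation in $\Sigma$. By (B2), it has an explanation $\alpha$ from which no chain leads to $\bar\alpha$. Add $\alpha$ and everything reachable from it. If $\beta$ and $\bar\beta$ were both reachable from $\alpha$, a chain would lead from $\alpha$ through $\beta$ to $\bar\alpha$. If $\beta$ were reachable and $\bar\beta$ already in $\Sigma$, then $\bar\alpha$ would already be in $\Sigma$. Hence no two rivals appear.

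In the end $\Sigma$ contains exactly one explanation of each reversed pair. If $\alpha,\beta\in\Sigma$ clashed, then $\bar\beta\in\Sigma$, which is impossible. So we may take for $R$ the set of all pairs required by members of $\Sigma$.
\end{proof}

\begin{proposition}\label{suff}
Let $C$ satisfy (B1), and let $R\subseteq{\pc}$ fit one explanation of every reversed pair. Obtain $P$ from $\pc$ by turning around the reversed pairs that lie in $R$. Then $(R,P)$ represents $C$.
\end{proposition}

\begin{proof}
The relation $R$ fits the pull explanation of the reversed pairs that lie in $R$, and the push explanation of the others. Let $C(S)=y$.

If $xRy$ with $x\in S$, then $S$ is an $(xy)$ reversal. By (B1) it contains a cause $z$ of $(x,y)$, and the pull explanation gives $yRz$. So $y$ survives.

Now let $x\in S$ with $xPy$. If $x\pc y$, then $(x,y)$ is reversed and was not turned around. Its push explanation gives $zRx$ for a cause $z\in S$, and excludes $(x,v)$ for all $v\in S$. If $y\pc x$, then $(y,x)$ was turned around, so $yRx$. The pull explanation of $(y,x)$ excludes $(x,v)$ for all $v\in S$. In both cases $x$ is rejected.
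\end{proof}

Propositions \ref{nec} and \ref{suff} and Lemma \ref{select} prove Theorem \ref{main}.

\subsection{Proof of Theorem \ref{six}}

A representation restricts to any subset of $X$. To see that every GCBR satisfies NE, suppose that $x,y,S,S'$ violate it. An alternative that is rejected in both $S$ and $S'$ is rejected in $S\cup S'$. So $y$ survives in $S$ or in $S'$, and $xPy$. But $x$ survives in both menus and hence in their union, contradicting $C(S\cup S')=y$. This proves necessity in (i) and (ii).

For sufficiency we need one more observation.
\begin{enumerate}
\item[(O4)] If $R$ is transitive and $a,b,c$ survive in $S$, then they are exactly the survivors of some $U\subseteq S$ with $|U|\le6$.
\end{enumerate}
Indeed, if one of the three dominates a member of $S$, then it dominates one that dominates no member of $S$. Add such a member to $\{a,b,c\}$ in each case. Those of the three that dominate nothing in $S$ are undominated in $S$.

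\subsubsection*{Sufficiency in (i)}

Call a set \textit{small} if it has at most six members. For each small $Y$, fix a representation $(R_Y,P_Y)$ of the restriction of $C$ to $Y$, with $R_Y$ transitive. By Lemma \ref{shape}, a small minimal $(xy)$ reversal $T$ has at most four members and a cause $z$. Call $T$ \textit{weak} if $x\pc z$, and \textit{strong} otherwise. By transitivity and (O1), in every small $Y\supseteq T$, case (a) of Lemma \ref{shape} applies if $T$ is weak and case (b) applies if $T$ is strong.

Write $\langle x,y,z\rangle$ if $\{x,y,z\}$ is a weak minimal $(xy)$ reversal. For every small $Y$ containing $x,y,z$,
\begin{equation}\label{weak}
\langle x,y,z\rangle\iff xR_YyR_Yz\ \text{ and }\ yP_Yx.
\end{equation}
Let $R$ consist of
\begin{itemize}
\item $(x,y)$, $(y,z)$ and $(x,z)$, whenever $\langle x,y,z\rangle$;
\item $(z,x)$, whenever $z$ is the cause of a small strong minimal $(xy)$ reversal.
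\end{itemize}
We call the reversal a \textit{certificate} of these pairs. If a small set $Y$ includes a certificate of a pair, then the pair lies in $R_Y$. In particular $R\subseteq{\pc}$. The pair $(x,y)$ in the first clause and the pair $(z,x)$ in the second are \textit{test pairs}. The second member of a test pair is \textit{tested}. Obtain $P$ from $\pc$ by turning around each $(x,y)$ such that $\langle x,y,z\rangle$ for some $z$.

\medskip
\noindent\textbf{Step 1.} \textit{If $(a,b)$ is a test pair and $bRv$, then $\langle a,b,v\rangle$.}

Let $A$ be a reversal that makes $(a,b)$ a test pair. We first prove $\langle a,b,v\rangle$ assuming that $bR_Yv$ for some small $Y\supseteq A$. By \eqref{weak}, it suffices to show $bP_Ya$. This is immediate if $A$ is weak. Otherwise $A$ is a strong $(by)$ reversal with cause $a$, so $aR_Yb$ and $bP_YyP_Ya$. Both $a$ and $b$ survive in $A\cup\{v\}$ under $R_Y$, and so does $y$. Indeed, if $|A|=4$, then $y$ dominates a member of $A$. If $|A|=3$, then $y$ is dominated by neither $a$ nor $b$, and hence by transitivity not by $v$. By (O4), $P_Y$ has no cycle on $\{a,b,y\}$, so $bP_Ya$.

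Now let $B$ be a certificate of $(b,v)$. If $|B|=3$, apply the previous paragraph to the small set $A\cup B$. If $|B|=4$, then $B=\{v,t,b,w\}$ is a strong $(vt)$ reversal with cause $b$, and $\langle b,t,w\rangle$ by Lemma \ref{shape}(b) and \eqref{weak}. So $(b,t)$ has a certificate with three members, and $\langle a,b,t\rangle$ by the case just treated. Apply the previous paragraph once more, with $\{a,b,t\}$ in place of $A$ and $Y=B\cup\{a\}$.

\medskip
\noindent\textbf{Step 2.} \textit{$R$ is transitive.}

Let $aRbRv$. If $(a,b)$ is a test pair, Step 1 gives $aRv$. Otherwise $\langle c,a,b\rangle$ or $\langle a,c,b\rangle$ for some $c$. This triple and a certificate of $(b,v)$ together form a small set $Y$. By \eqref{weak} and transitivity of $R_Y$, we get $\langle c,a,v\rangle$ or $\langle a,c,v\rangle$. So $aRv$.

\medskip
\noindent\textbf{Step 3.} \textit{$(R,P)$ gives the choice $C(S)$ in every small menu $S$.}

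Let $C(S)=y$. Suppose $xRy$ with $x\in S$, and take a minimal $(xy)$ reversal $T\subseteq S$. Together with a certificate of $(x,y)$, it forms a small set $Y$ with $xR_Yy$. So $T$ is weak, and $yRz$ for its cause $z$. Hence $y$ survives.

Let $x\in S$ with $xPy$. If $y\pc x$, then $(y,x)$ was turned around, and we put $a=y$. If $x\pc y$, then $(x,y)$ was not turned around. So $S$ contains a strong minimal $(xy)$ reversal, and we let $a$ be its cause. In both cases $a\in S$ and $(a,x)$ is a test pair. Suppose $xRv$ with $v\in S$. By Step 1 and \eqref{weak}, $xR_Sv$ and $xP_Sa$. We then have $xP_Sy$, in the first case because $a=y$ and in the second by Lemma \ref{shape}(b). This contradicts (O2). So $x$ is rejected.

\medskip
\noindent\textbf{Step 4.} \textit{$(R,P)$ represents $C$.}

We use induction on $|S|$, and may assume $|S|\geq7$. By (O4) and Step 3, $P$ has no cycle of length three among the survivors of $S$. So there is a best survivor $x$, and all members of $B=\{b\in S:bPx\}$ are rejected.

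Form $S'$ from $S$ by removing $x$ and, if there is one, a single alternative that $x$ dominates. Then $|S'|\geq5$. For each $b\in B\cap S'$, mark one member of $S$ that dominates it. Marked alternatives lie outside $B$, and there are at most $|B\cap S'|$ of them. They therefore make up at most half of $S'$, and at least three members of $S'$ are unmarked.

If $a\in S'$ is unmarked, then $x$ survives in $S\setminus\{a\}$ and the remaining members of $B$ are still rejected. By induction, $C(S\setminus\{a\})=x$. If $C(S)=y\neq x$, two unmarked members differ from $y$, and the two corresponding menus violate NE. So $C(S)=x$.

\subsubsection*{Sufficiency in (ii)}

We keep the notation above, and now take every $P_Y$ to be a linear order. Since $(R,P)$ represents $C$, all minimal reversals are small. The two cases in Step 3 therefore show that, for every menu $S$,
\begin{equation}\label{tested}
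x\in S\text{ and }x\,P\,C(S)\quad\Longrightarrow\quad x\text{ is tested}.
\end{equation}
Let $M$ be the set of tested alternatives that dominate nothing under $R$. We enlarge $R$ to a relation $R'$. For $v\notin M$, let $bR'v$ if and only if $bRv$. For $m\in M$, let $bR'm$ if and only if every $g$ with $g=b$ or $gRb$ satisfies
\begin{equation}\label{allow}
g\pc m,\qquad\text{and}\qquad gRm\ \text{ if $g$ is tested}.
\end{equation}
Then $R\subseteq R'\subseteq{\pc}$, and a tested alternative dominates the same alternatives under $R$ and $R'$. Also $R'$ is transitive. For if $cR'bR'v$, then $b\notin M$, so $cRb$, and $cR'v$ follows from the transitivity of $R$.

The pair $(R',P)$ represents $C$. To see this, let $C(S)=y$. By \eqref{tested}, the members of $S$ that beat $y$ under $P$ remain rejected. Suppose that $b\in S$ and $bR'y$ but not $bRy$. Then $b\pc y$ and $b$ is not tested, so $yPb$ by \eqref{tested}. Hence $(b,y)$ was turned around and lies in $R$, a contradiction. So $y$ still survives.

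Obtain $Q$ from $P$ by deleting the comparison between $b$ and $m$ whenever $m\in M$ and $bR'm$. Such alternatives never survive together under $R'$. It therefore suffices to show that $Q$ is acyclic, since any linear order containing $Q$ can then replace $P$.

Suppose that $Q$ has a cycle on $\{a,b,c\}$. For each of the three that is tested and outside $M$, add an alternative that it dominates and that dominates nothing, both under $R'$. The choice from the resulting menu is one of the three, say $a$, where $cPa$. Then $c$ is rejected, and it is tested by \eqref{tested}. So $c\in M$, and $c$ is dominated by $a$ or $b$. That comparison was deleted, a contradiction.

A shortest cycle of $Q$ thus has length at least four, and $Q$ relates only its consecutive members. As $Q$ is complete on $M$ and on $X\setminus M$, the cycle has the form $aQbQmQnQa$, where $m,n\in M$ and $a,b\notin M$. Moreover $aR'm$ and $bR'n$, but neither $bR'm$ nor $aR'n$. By transitivity, $R'$ does not relate $a$ and $b$. Evaluating $(R',P)$ gives
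$$a\pc b\pc m\pc n\pc a,\qquad C(mna)=n,\qquad C(nab)=a.$$
These two triples are strong minimal $(mn)$ and $(na)$ reversals, with causes $a$ and $b$. So $bRn$, and every small $Y\supseteq\{a,b,m,n\}$ has $mP_YnP_YaP_Yb$. As $P_Y$ is linear, $mP_Yb$, and (O1) gives $bR_Ym$.

We now verify \eqref{allow} for every $g$ with $g=b$ or $gRb$. This gives $bR'm$, the desired contradiction. Note that $gRn$.
\begin{itemize}
\item Let $g$ be tested, with test pair $(u,g)$. Step 1 gives $\langle u,g,n\rangle$, and also $\langle u,g,b\rangle$ if $g\neq b$. In $Y=\{a,b,m,n,g,u\}$ we then have $uR_YgR_Ym$ and $gP_Yu$. So $\langle u,g,m\rangle$ and $gRm$.
\item Let $g$ be untested. If $g=b$, we already know $g\pc m$. Otherwise $(g,b)$ has a certificate with three members: $\langle g,b,n\rangle$ if it is a test pair, and its own weak reversal if not. Adding this certificate to $\{a,b,m,n\}$ gives a small $Y$ with $gR_YbR_Ym$. So $g\pc m$.
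\end{itemize}

\subsubsection*{Proof of (iii)}

Let $X=\{a,b,c,t,v,w\}$. Let $R$ consist of the linear order $c,a,b,t,w$ on these five alternatives, together with the pair $(b,v)$. Let $P$ be the linear order $a,c,v,t,b,w$. This pair represents a choice function $C$, which therefore satisfies NE.

Let $(R^*,P^*)$ be any representation of $C$. The menu $\{c,a,b\}$ is a minimal $(ca)$ reversal with $c\pc b$, so Lemma \ref{shape} gives $aR^*b$ and $aP^*c$. Next,
$$C(vt)=C(vtw)=v,\qquad C(vtb)=b,\qquad C(vtbw)=t.$$
So $\{v,t,b,w\}$ is a minimal $(vt)$ reversal with cause $b$, and $bR^*v$. If $R^*$ were transitive, then $aR^*v$, and $c$ could not be chosen from $\{c,a,v\}$. But $C(cav)=c$. So $C$ is not a CBR.

It remains to delete one alternative. Without $b$ or without $v$, the relation $R$ is already transitive. Without $a$, add $(c,v)$, and without $c$, add $(a,v)$. This makes $R$ transitive and changes no choice, because the remaining one of $a,c$ is chosen whenever it is available. Without $t$ or without $w$, drop $(b,v)$ and move $b$ just above $v$ in $P$. Choices from menus that contain $a$ or $c$, or that omit $b$, are unaffected. From all other menus, $b$ is chosen both before and after the change. \qed

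\subsection{Proof of Theorem \ref{hard}}

We reduce from 3-SAT. Let $O$ be the set of occurrences of literals in a formula with three literals per clause. For $o\in O$, let $o^+$ be the next occurrence in the same clause, in cyclic order. Write $o\sim p$ if the two literals are negations of each other. The formula is satisfiable if and only if some $I\subseteq O$ meets every clause and contains no pair $o\sim p$. Call such a set \textit{good}.

For each $o$, take a \textit{block} $B_o=\{x_o,y_o,z_o\}$ and two \textit{connectors} $d_o,f_o$. Add one further alternative $e$. Let $F$ consist, for all $o$ and all $p\sim o$, of the pairs
$$(x_o,d_o),\ (d_o,y_o),\ (d_o,z_{o^+}),\ (d_o,e),\qquad (z_o,f_o),\ (f_o,y_p),\ (f_o,e).$$
For any $I\subseteq O$, put
$$R_I=F\cup\{(x_o,y_o),(y_o,z_o):o\in I\}\cup\{(z_o,x_o):o\notin I\}.$$
The rationale $P_I$ ranks the connectors first, in a fixed order, then the blocks, in a fixed order, and $e$ last. Within $B_o$ it has $y_oP_Iz_o$ and $z_oP_Ix_o$. It has $y_oP_Ix_o$ if $o\in I$, and $x_oP_Iy_o$ otherwise.

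\textit{All pairs $(R_I,P_I)$ represent the same choice function $C$.} Whether a connector survives in $S$ does not depend on $I$. If one does, the best such connector is chosen. Suppose that none does and $S\neq\{e\}$. Then no connector dominates a member of $S$, and $S$ meets some block. Let $B_o$ be the highest such block. Its members are dominated in $S$ only from within $B_o$. If $S\cap B_o$ is a singleton, that alternative is chosen. Otherwise, for every $I$, the choice is as follows:
$$\begin{array}{c|cccc}
S\cap B_o&\{x_o,y_o\}&\{y_o,z_o\}&\{z_o,x_o\}&B_o\\ \hline
\text{choice}&x_o&y_o&z_o&y_o
\end{array}$$
In the last column with $o\notin I$, the alternative $x_o$ is rejected because $d_o\notin S$; otherwise $d_o$ would dominate $y_o$ and survive.

The instance is $(R_\emptyset,P_\emptyset)$. We show that $C$ has an acyclic first rationale if and only if a good set exists.

Let $I$ be good. If $o\notin I$, then $y_o$ dominates nothing under $R_I$. If $o\in I$, every path from $y_o$ runs through $z_o$ and $f_o$ to an alternative that dominates nothing. So no cycle contains $e$, any $y_o$, any $f_o$, or any $z_o$ with $o\in I$. A cycle would therefore consist of segments $z_o,x_o,d_o,z_{o^+}$ with $o\notin I$, and would run around a clause that misses $I$. Hence $R_I$ is acyclic.

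Conversely, let $(R,P)$ represent $C$ with $R$ acyclic. Let $g$ be a connector and let $(u,g),(g,v)\in F$. Then $\{u,g,v\}$ is a minimal $(ug)$ reversal. Taking $v=e$ and using $u\pc e$, Lemma \ref{shape} gives $uRg$. It then gives $gRv$ for every such $v$. So $F\subseteq R$. Each $B_o$ is a minimal $(x_oy_o)$ reversal, so $y_oRz_o$ or $z_oRx_o$. Put $I=\{o:y_oRz_o\}$. If a clause missed $I$, its segments $z_o,x_o,d_o,z_{o^+}$ would form a cycle. If $o,p\in I$ and $o\sim p$, then $y_o,z_o,f_o,y_p,z_p,f_p$ would form a cycle. So $I$ is good. \qed

\subsection{Proof of Theorem \ref{long}}

Let $n=k+2$, $Z=\{z_1,\dots,z_{n-1}\}$ and $X_0=\{y_1,\dots,y_n\}\cup Z\cup\{d\}$. Order $X_0$ by
$$y_n>\dots>y_2>z_{n-1}>\dots>z_2>y_1>z_1>d.$$
The rationale $R_0$ consists of $(y_1,d)$, $(y_n,d)$ and, for all $i$ and $j$, the pair
$$(y_j,z_i)\ \text{ if }j\geq i+2\text{ or }j=i\geq2,\qquad (z_i,y_j)\ \text{ otherwise}.$$
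For $1\le m\le n-1$, obtain $R_m$ from $R_0$ by turning around $(z_m,y_{m+1})$. For $0\le m\le n-1$, let $D_m$ be the choice function on $X_0$ represented by $(R_m,>)$. On $X=X_0\cup\{x\}$, define
$$C_m(S)=\begin{cases}x&\text{if }x\in S,\ S\cap Z=\emptyset\text{ and }\{y_n,d\}\not\subseteq S,\\ D_m(S\setminus\{x\})&\text{otherwise.}\end{cases}$$
We show that $C=C_0$ has the required properties.

\medskip
\noindent\textbf{Step 1.} \textit{$C_m$ is a GCBR for $m\geq1$.}

Extend $R_m$ by the pairs $(z,x)$ for $z\in Z$ and $(x,y_j)$ for $j>m$. Extend $>$ to a rationale $P$ under which $x$ loses to the members of $Z$ and to the $y_j$ with $j>m$, and beats everything else. Only menus $S\ni x$ need checking.

If $S$ misses $Z$, then $x$ survives. Every $y_j\in S$ with $j>m$ is rejected, except for $y_n$ when $d\in S$. This gives the choice $C_m(S)$.

Suppose that $S$ meets $Z$. Then the presence of $x$ affects the survival of neither $d$ nor any $y_j$. It makes all of $S\cap Z$ survive. But a member of $Z$ that is rejected in $S\setminus\{x\}$ is dominated by some $y_j$ with $j\geq2$, which survives and ranks higher. So $c=D_m(S\setminus\{x\})$ is the best survivor of $S$ other than $x$, and $c\neq d$.

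We are done if $cPx$. Otherwise $c=y_i$ with $i\le m$. Then $S$ contains some $z_l$ with $l\le m$. For $i\geq2$ this is because $y_i$ survives, and for $i=1$ it is because $y_1$ ranks above every member of $S\cap Z$. Every $y_j$ with $j>m$ dominates $z_l$ and ranks above $y_i$, so none of them is in $S$. Hence $x$ is rejected, and $c$ is chosen.

\medskip
\noindent\textbf{Step 2.} \textit{On any $k$ menus, $C$ agrees with some $C_m$, $m\geq1$.}

Suppose $C_m(S)\neq C(S)$. Then $S$ contains $z_m$ and $y_{m+1}$. It contains no $y_j$ with $j\geq m+2$, since the highest of these would dominate $z_m$ and be chosen by both functions. So $S$ determines $m$. There are $k+1$ values of $m$, and $k$ menus rule out at most $k$ of them.

\medskip
\noindent\textbf{Step 3.} \textit{$C$ is not a GCBR.}

Suppose that $(R,P)$ represents $C$. We have $x\pc y_i$ for all $i$. Since $C(xy_nd)=y_n$ and $x\pc d$, Lemma \ref{shape} gives $xRy_n$. Moreover,
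$$C(\{x,y_i,y_{i+1},z_i\})=y_i\quad(2\le i\le n-1),\qquad C(\{x,y_1,y_2,z_1,d\})=y_1.$$
So $xRy_{i+1}$ implies $y_iPx$ by (O2), and hence $xRy_i$ by (O1). It follows that $xRy_1$. However,
$$C(xy_1z_1)=z_1,\qquad C(xy_1d)=x,\qquad C(xy_1z_1d)=y_1.$$
So there is a minimal $(xy_1)$ reversal with four members, contrary to Lemma \ref{shape}(a).

\medskip
\noindent\textbf{Step 4.} \textit{$C$ satisfies (B1).}

Let $T$ be a minimal $(ab)$ reversal. Only members of $Z$ beat $x$ in pairs, and $x$ is never chosen in their presence, so $b\neq x$. If also $a\neq x$, then $x\notin T$ by minimality, and Lemma \ref{shape} applies to $D_0$.

Let $a=x$. The alternative $d$ is chosen only from $\{d\}$, so $b=y_i$ for some $i$. This $y_i$ dominates some $v\in T$ under $R_0$. Unless $(y_i,v)=(y_1,d)$, the menu $\{x,y_i,v\}$ is already a reversal, with cause $v$. In the remaining case $T$ meets $Z$. The members of $T\cap Z$ dominate $y_1$ and survive, so they rank below $y_1$. Hence $z_1\in T$ and $T=\{x,y_1,z_1,d\}$, with cause $z_1$. \qed

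\subsection{Proofs of results in Section \ref{iden}}

Theorem \ref{class} follows from (O1) and Propositions \ref{nec} and \ref{suff}.

\begin{proof}[Proof of Proposition \ref{four}]
Let $(R,P)$ and $(R',P')$ represent $C$ and $C'$, and let these agree on menus with at most four members. By Lemma \ref{shape}, they have the same minimal reversals. Suppose that $C(S)=x\neq y=C'(S)$, where without loss of generality $x\pc y$. Then $S$ contains a minimal $(xy)$ reversal, with cause $z$ say. We apply Lemma \ref{shape} repeatedly.

If $xRy$, then $yRz$ and $yPx$, contradicting $C(S)=x$. So $zRx$ and $xPy$. Now $S$ is a $(zx)$ reversal of $C$, and contains a minimal one $\{z,x,v\}$ with $xRv$. For $C'$, this triple gives either $zR'x$ and $xR'v$, or else not $zR'x$ and $vR'z$.

If not $xR'y$, then $zR'x$ and $xP'y$. So $xR'v$, contradicting $C'(S)=y$. Hence $xR'yR'z$, and (O3) gives $C'(xyzv)=y$. But $xRv$ and $xPy$ give $C(xyzv)\neq y$, a contradiction.

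For the second claim, take $R=\{(y,z),(z,x),(x,v)\}$ with the ranking $x,y,z,v$, and $R\cup\{(x,y)\}$ with the ranking $y,x,z,v$. Both choose $x$ from $\{x,y\}$ and $\{x,y,v\}$, and $y$ from $\{x,y,z\}$. They plainly agree on menus that omit $x$ or $y$. From $\{x,y,z,v\}$, the first chooses $x$ and the second chooses $y$.
\end{proof}

\subsection{Independence of axioms}

The choice functions of Theorem \ref{long} satisfy (B1) and, by Theorem \ref{main}, violate (B2).

For the converse, let $X=\{x,y,z,w\}$. Let $C$ maximize the ranking $x,y,z,w$ on every proper subset, and let $C(X)=y$. The only reversal is $X$, and it has no cause, so (B1) fails. The push explanation of $(x,y)$ requires nothing, so it does not force its rival. Hence (B2) holds.

\end{document}
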